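\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\ua}{{\underline{\alpha}}}
\newcommand{\aV}{{}^{\ua}\mathcal{V}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
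\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the boundary motive of Picard surfaces:\\
a proof by cancellation of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's theorem on the weights in the
boundary motive of Kuga--Sato families over Picard surfaces.
Geometrically, this motive is built from the tensor-invertible factors of
the powers of one elliptic curve with complex multiplication. Such factors
can be cancelled like the cells of a CW complex, until only those seen by
Hodge theory remain. \\

\noindent Keywords: Picard surfaces, boundary motive, weight structures,
complex multiplication.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (14C15, 14F42, 14K22).}

\tableofcontents

\setcounter{section}{-1}
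\section{Introduction}

The aim of this note is a simpler proof of the main result of \cite{W7},
which determines the weights avoided by the boundary motive of Kuga--Sato
families over Picard surfaces. \\

For a smooth variety $X$, the \emph{boundary motive} $\dMgm(X)$ of
\cite{W2} compares the motive of $X$ with its motive with compact support,
through an exact triangle
\[
(\ast) \qquad
\dMgm(X) \longto \Mgm(X) \stackrel{\iota}{\longto} \Mcgm(X)
\longto \dMgm(X)[1] \; .
\]
Let $S$ be a Picard surface attached to an imaginary quadratic field $F$,
and $A$ the universal Abelian threefold over $S$. A dominant weight $\ua$,
with coordinates $k_1 \ge k_2 \ge 0$ on $\mathrm{SL}_3$, gives rise to a
motive $\dMgm(\aV)$. Up to a Tate twist, it is a direct factor of some
$\dMgm(A^N)$. Put $\kappa := \min(k_1-k_2,k_2)$. Wildeshaus's theorem
\cite[Thm.~3.8]{W7} asserts that $\dMgm(A^N)$ is of Abelian type, that
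$\dMgm(\aV)$ is without weights $-\kappa,\ldots,\kappa-1$, and that this
range is sharp. For regular $\ua$, it supplies the hypothesis under which
\cite{W4} constructs the \emph{interior motive}, and hence the motives of
Picard modular forms. \\

The corresponding Hodge theoretic weights were computed by Ancona
\cite{An2}. The problem is to lift his result to motives. In \cite{W7},
this is done in two stages. The boundary motive is shown to be of Abelian
type, by co-localization \cite{W2} and by the computation in \cite{W3} of
motives with coefficients along toroidal strata. And the realization is
shown to detect weights on all motives of Abelian type
\cite[Thm.~1.13]{W7}. The latter stage rests on Kimura's finite
dimensionality \cite{Ki}, on the Andr\'e--Kahn theory of semi-primary
categories \cite{AK}, on Lieberman's theorem \cite{Li}, and on the theory
of minimal weight filtrations. Clo\^{\i}tre \cite{Cl} follows the same
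route in higher dimension. The detection of weights was later generalized
by Wildeshaus \cite{W8}, and by Bondarko \cite[Sect.~1.5]{Bo2},
\cite[Sect.~3.2]{Bo3}, who derives it from his theory of weight complexes.
To apply to motives of Abelian type, these versions still need the
theorems of Kimura and Lieberman. \\

We keep Wildeshaus's reduction to Hodge theory, and replace both stages of
the lifting. The starting point is an observation made, but not used, in
\cite[Rem.~4.2]{W7}: only elliptic curves $E$ with complex multiplication
by $F$ contribute to the boundary. With coefficients in $F$, the motive of
$E^n$ is a sum of tensor-invertible motives, which we call \emph{cells}.
An endomorphism of a cell is a scalar, and distinct cells have distinct
Hodge types. Thus, a morphism between cells is an isomorphism as soon as
its realization is non-zero. Now build the boundary motive from as few
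cells as possible. The attaching maps between cells of consecutive weights
must have zero realization, since otherwise two cells would cancel. So
every cell is visible in Hodge theory, and the theorem follows. \\

Section~\ref{S1} contains the cancellation argument, and Section~\ref{S2}
the properties of cells. The main result is stated in Section~\ref{S3}
(Theorem~\ref{Main}) and proved in Section~\ref{S4}. There, the Gysin and
localization triangles take the place of co-localization and of \cite{W3}.
Nothing from \cite{AK}, \cite{Ki} or \cite{Li} enters, and no result of
\cite{W7} is assumed. Apart from the foundations of the theory of motives,
and the constructions needed to state the theorem, we quote two facts,
both also quoted in \cite{W7}: the shape of the toroidal strata
(Theorem~\ref{Strata}) and Ancona's computation (Theorem~\ref{Hodge}).
Section~\ref{S5} is a complement, not needed for the main result. It shows
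that once the theorems of Kimura and Lieberman are admitted,
Section~\ref{S1} also yields \cite[Thm.~1.13]{W7} in a few lines. \\

Several of the ideas have been used before. Theorem~\ref{Crit}~(b) is a
variant of the detection results just cited, and the functor $\Phi^0$
below is a \emph{pure functor} in the sense of \cite{Bo2}. Cancelling an
invertible component of a differential is classical, in topology and in
homological algebra (see e.g.\ \cite{BN}); minimal representatives of
weight complexes are used, for other purposes, in \cite{Kum}. The
splitting of motives with complex multiplication into factors of rank one
is exploited over finite fields in \cite[Sect.~3]{An3}, following Clozel.
\\

{\bf Notation and conventions}: $k$ is a sub-field of $\BC$, with
algebraic closure $\bar k \subset \BC$, and $\Lambda$ is a field of
characteristic zero. We write $DM_{gm}(k)_\Lambda$ for Voevodsky's
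category of geometrical motives with coefficients in $\Lambda$ \cite{V},
$CHM(k)_\Lambda$ for its sub-category of Chow motives, and
$\BL := \Lambda(1)[2]$. Sub-categories are strictly full; \emph{dense}
means closed under direct factors. The Hodge realization \cite{Hu},
\cite[Sect.~1.5]{DG} is a contravariant exact tensor functor on
$DM_{gm}(k)_\Lambda$. Its cohomology objects are denoted by $H^n(M)$, and
their sum by $H^*(M)$. For smooth $X$, we have
$H^n(\Mgm(X)) = H^n(X(\BC),\Lambda)$, compatibly with finite
correspondences. For an endomorphism $u$ of a Chow motive, $\tr(u)$ is the
alternating sum of the traces of the $H^n(u)$.

\section{A criterion for the absence of weights}
\label{S1}

In Bondarko's weight structure on $DM_{gm}(k)_\Lambda$
\cite[Sect.~6]{Bo1}, the objects of weights $\le w$ (resp.\ $\ge w$) are
the successive extensions of objects $P[n]$, with $P$ a Chow motive and
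$n \le w$ (resp.\ $n \ge w$). A motive $M$ is \emph{without weights
$s,\ldots,t$} if there is an exact triangle $M' \to M \to M'' \to M'[1]$,
with $M'$ of weights $\le s-1$ and $M''$ of weights $\ge t+1$
\cite[Def.~1.10]{W4}. Weight $w$ \emph{occurs} in $M$ if $M$ is not
without weight $w$. \\

Fix a dense additive sub-category $\CA$ of $CHM(k)_\Lambda$, and let
$\langle \CA \rangle$ be the triangulated sub-category of
$DM_{gm}(k)_\Lambda$ which it generates.

\begin{Def}
An \emph{$\CA$-tower} for a motive $M$ is a family of exact triangles
\[
M_{w-1} \longto M_w \longto P_w[w] \longto M_{w-1}[1] \; ,
\qquad w \in \BZ \; ,
\]
where the $P_w$ lie in $\CA$ and are almost all zero, $M_w = 0$ for
$w \ll 0$, and $M_w = M$ for $w \gg 0$.
\end{Def}

\begin{Prop}[Bondarko] \label{Towers}
The sub-category $\langle \CA \rangle$ is dense, and each of its objects
has an $\CA$-tower.
\end{Prop}

\begin{proof}
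We have $\Hom(P,Q[i]) = 0$ for $P,Q \in \CA$ and $i>0$
\cite[Cor.~4.2.6]{V}, and $\CA$ is pseudo-Abelian. Hence $\CA$ is the
heart of a bounded weight structure on $\langle \CA \rangle$
\cite[Thm.~4.3.2~II]{Bo1}, and $\langle \CA \rangle$ is pseudo-Abelian
\cite[Lemma~5.2.1]{Bo1}. The towers are the weight Postnikov towers of
\cite[Sect.~1.5]{Bo1}.
\end{proof}

For any motive $M$ and any integer $w$, put
\[
\Phi^w(M) := \bigoplus_{n \in \BZ} \Gr^W_{n-w} H^n(M) = \Phi^0(M[-w]) \; .
\]
As $\Gr^W$ is exact, the $\Phi^w$ turn exact triangles into long exact
sequences. For a Chow motive $P$, the Hodge structure $H^n(P)$ is pure of
weight $n$. So we have a ``dimension axiom'':
\begin{equation} \label{dim}
\Phi^w(P[w]) = H^*(P) \; , \qquad
\Phi^v(P[w]) = 0 \quad \text{for } v \ne w \; .
\end{equation}
We shall impose two conditions on $\CA$.
\begin{enumerate}
\item[(T)] If $f: P \to Q$ is a morphism in $\CA$ with $H^*(f) \ne 0$,
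then $\tr(gf) \ne 0$ for some $g: Q \to P$.
\item[(N)] Every endomorphism $u$ in $\CA$ with $H^*(u) = 0$ is nilpotent.
\end{enumerate}
Note that by (N), an object $P$ of $\CA$ with $H^*(P)=0$ is zero.

\begin{Lem} \label{Split}
Assume {\rm (T)} and {\rm (N)}. A morphism $f: P \to Q$ in $\CA$ with
$H^*(f) \ne 0$ is the direct sum of an isomorphism between non-zero
objects and of a morphism $f': P' \to Q'$.
\end{Lem}

\begin{proof}
Choose $g$ as in (T). Then $u := gf$ is not nilpotent. If $\chi$ is the
characteristic polynomial of $H^*(u)$, then $\chi(u)$ is nilpotent by (N).
So $\Lambda[u]$ has finite dimension. It is therefore a product of local
Artinian rings, and $u$ is a unit in one of them. Let $p \ne 0$ be the
corresponding idempotent, and write $p = vu$ with $v \in p\Lambda[u]$.
Put $g' := vg$, so that $g'f = p$ and $pg' = g'$. Then $q := fg'$ is
idempotent, and $qf = fp$. Hence $f$ is the direct sum of
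$\ker p \to \ker q$ and of $\operatorname{im} p \to \operatorname{im} q$,
and $g'$ induces an inverse of the latter.
\end{proof}

\begin{Thm} \label{Crit}
Assume {\rm (T)} and {\rm (N)}, and let $M \in \langle \CA \rangle$.
\\[0.1cm]
(a)~$M$ has an $\CA$-tower with $H^*(P_w) \cong \Phi^w(M)$ for all $w$.
In this tower, $P_w = 0$ whenever $\Phi^w(M) = 0$. \\[0.1cm]
(b)~$M$ is without weights $s,\ldots,t$ if and only if $\Phi^w(M) = 0$ for
$s \le w \le t$.
\end{Thm}

\begin{proof}
(a)~Choose a tower for which $\sum_w \dim H^*(P_w)$ is minimal. Define
$d_w: P_w \to P_{w-1}$ by letting $d_w[w]$ be the composition
\[
P_w[w] \longto M_{w-1}[1] \longto P_{w-1}[w] \; .
\]
We claim that $H^*(d_w) = 0$. Let $C$ be a cone of $M_{w-2} \to M_w$. The
octahedral axiom gives an exact triangle
\[
P_{w-1}[w-1] \longto C \longto P_w[w] \xrightarrow{d_w[w]} P_{w-1}[w] \; .
\]
If $H^*(d_w) \ne 0$, then by Lemma~\ref{Split}, $d_w$ is the sum of an
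isomorphism between non-zero objects and of some $d': P' \to Q'$. Since an
isomorphism has zero cone, there is also an exact triangle
\[
Q'[w-1] \longto C \longto P'[w] \longto Q'[w] \; .
\]
The octahedral axiom for the composition $M_w \to C \to P'[w]$ now yields
an object $M'$ and exact triangles
\begin{gather*}
M_{w-2} \longto M' \longto Q'[w-1] \longto M_{w-2}[1] \; , \\
M' \longto M_w \longto P'[w] \longto M'[1] \; .
\end{gather*}
Replacing $(M_{w-1},P_{w-1},P_w)$ by $(M',Q',P')$, we get a smaller tower.
This contradiction proves the claim.

The rest is the usual computation of cellular cohomology. By \eqref{dim},
the map $\Phi^v(M_w) \to \Phi^v(M_{w-1})$ is bijective for
$v \ne w-1,w$. In particular, $\Phi^v(M_w) = 0$ for $v>w$. What remains of
the long exact sequence is
\[
0 \to \Phi^{w-1}(M_w) \to \Phi^{w-1}(M_{w-1})
\xrightarrow{\delta_w} H^*(P_w) \xrightarrow{\varepsilon_w}
\Phi^w(M_w) \to 0 \; .
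\]
We have $\delta_w \varepsilon_{w-1} = \pm H^*(d_w) = 0$, and
$\varepsilon_{w-1}$ is surjective. So all $\delta_w$ vanish, and
\[
H^*(P_w) \cong \Phi^w(M_w) \cong \Phi^w(M_{w+1}) \cong \ldots
\cong \Phi^w(M) \; .
\]

(b)~The condition is necessary by \eqref{dim}. If it holds, then
$P_s = \ldots = P_t = 0$ in the tower from (a). Hence $M_{s-1}$ is of
weights $\le s-1$, and a cone of $M_{s-1} \to M$ is a successive extension
of the $P_w[w]$ with $w \ge t+1$.
\end{proof}

Both conditions can be checked over $\bar k$.

\begin{Lem} \label{Descent}
Suppose that base change maps $\CA$ to a dense additive sub-category of
$CHM(\bar k)_\Lambda$ satisfying {\rm (T)} and {\rm (N)}. Then $\CA$
satisfies {\rm (T)} and {\rm (N)}.
\end{Lem}

\begin{proof}
The group $\Gal(\bar k/k)$ acts with finite orbits on
$\Hom(P_{\bar k},Q_{\bar k})$, and since $\BQ \subset \Lambda$, base
change identifies $\Hom(P,Q)$ with the invariants. It does not alter
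$H^*$. This gives (N). For (T), choose $g$ over $\bar k$. By the Lefschetz
formula, $\tr(gf)$ is an intersection number, so it is unchanged when $g$
is replaced by a conjugate. The average of the conjugates of $g$ is
therefore as required.
\end{proof}

\section{Motives with complex multiplication}
\label{S2}

Let $F \subset \BC$ be an imaginary quadratic field, and $E$ the elliptic
curve over $\bar F$ with $E(\BC) = \BC/\Fo_F$.

\begin{Def} \label{Cats}
(a)~$CHM^E(F)_\Lambda$ is the category of Chow motives over $F$ whose base
change to $\bar F$ is a direct factor of a finite sum of motives
$\Mgm(E^n) \otimes \BL^{m}$, with $n \ge 0$ and $m \in \BZ$. We put
\[
DM^E_{gm}(F)_\Lambda := \langle CHM^E(F)_\Lambda \rangle \; .
\]
(b)~Replacing the base $F$ by $k$, and the $E^n$ by arbitrary Abelian
varieties over $\bar k$, one obtains the categories $CHM^{Ab}(k)_\Lambda$
and $DM^{Ab}_{gm}(k)_\Lambda$ of motives \emph{of Abelian type}
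\cite[Def.~1.1]{W7}.
\end{Def}

The category $DM^E_{gm}(F)_\Lambda$ is contained in
$DM^{Ab}_{gm}(F)_\Lambda$. It is stable under duality and under tensor
product with $\BL^{\pm 1}$, because $CHM^E(F)_\Lambda$ is. \\

For the rest of this section, $\Lambda = F$. Recall that
\[
\Mgm(E) = \mathbf{1} \oplus h_1(E) \oplus \BL \; , \qquad
\Sym^2 h_1(E) \cong \BL \; ,
\]
and that the ring $\End(E) = \Fo_F$ acts on $h_1(E)$ (see e.g.\
\cite{Kue}; here $\Sym^2$ refers to the geometric exchange of the factors,
and realizes to the exterior square of $H^1$). The two idempotents of
$\Fo_F \otimes_\BZ F = F \times F$ give a decomposition
\[
h_1(E) = L_+ \oplus L_- \; .
\]
The spaces $H^*(L_+) \otimes_F \BC$ and $H^*(L_-) \otimes_F \BC$ are the
eigenlines $\BC \, dz$ and $\BC \, d\bar z$ of $\Fo_F$ in
$H^1(E(\BC),\BC)$. Thus, $L_+ \otimes L_-$ is a non-zero direct factor of
$\Sym^2(L_+ \oplus L_-) \cong \BL$. As $\End(\BL) = F$, we get
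\[
L_+ \otimes L_- \cong \BL \; .
\]
In particular, $L_+$ and $L_-$ are invertible for the tensor product.

\begin{Def}
The \emph{cells} are the Chow motives
$L^{p,q} := L_+^{\otimes p} \otimes L_-^{\otimes q}$ over $\bar F$, for
$p,q \in \BZ$.
\end{Def}

\begin{Lem} \label{Cells}
(a)~$\Mgm(E^n) \otimes \BL^m$ is a finite direct sum of cells. \\[0.1cm]
(b)~An endomorphism of a cell with zero realization is zero. \\[0.1cm]
(c)~A morphism between cells with non-zero realization is an isomorphism.
\end{Lem}

\begin{proof}
Part (a) follows from $\BL \cong L^{1,1}$ and
$\Mgm(E) \cong L^{0,0} \oplus L^{1,0} \oplus L^{0,1} \oplus L^{1,1}$.
By invertibility, $\End(L^{p,q}) = \End(\mathbf{1}) = F$. Furthermore,
$H^*(L^{p,q}) \otimes_F \BC$ is a line of Hodge type $(p,q)$. This gives
(b). It also shows that a morphism as in (c) has the same source and
target, and is a non-zero scalar.
\end{proof}

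\begin{Prop} \label{CM}
The category $CHM^E(F)_F$ satisfies {\rm (T)} and {\rm (N)}.
\end{Prop}

\begin{proof}
By Lemma~\ref{Descent}, we may work over $\bar F$. Both conditions pass to
direct factors: extend morphisms by zero to a complement. By
Lemma~\ref{Cells}~(a), we may thus assume that our objects are sums of
cells, and write morphisms as matrices.

If $H^*(f) \ne 0$, then some entry $f_{ji}$ is an isomorphism, by
Lemma~\ref{Cells}~(c). Let $g$ be the matrix whose only non-zero entry is
$g_{ij} = f_{ji}^{-1}$. Then $\tr(gf) = \pm 1$.

Let $u$ be an endomorphism of a sum of cells
$L_1 \oplus \ldots \oplus L_n$, with $H^*(u) = 0$. An entry of $u^n$ is a
sum of compositions $L_{i_0} \to L_{i_1} \to \ldots \to L_{i_n}$ of
entries of $u$. Two of the $n+1$ indices coincide, and the part of the
composition between them vanishes by Lemma~\ref{Cells}~(b). Hence
$u^n = 0$.
\end{proof}

\section{Statement of the main result}
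\label{S3}

The setting is that of \cite[Sect.~3]{W7}. Let $V$ be a Hermitian space
over $F$ of signature $(2,1)$, $G$ its group of unitary similitudes over
$\BQ$, and $\lambda: G \to \Gm$ the similitude character. With the complex
$2$-ball $\mathcal{H}$, the group $G$ forms Shimura data
$(G,\mathcal{H})$ with reflex field $F$. Fix a neat open compact subgroup
of $G(\mathbb{A}_f)$. The associated Shimura variety $S$ is a smooth
surface over $F$. It carries a universal Abelian threefold $A$, on which
$\Fo_F$ acts. We write $A^N$ for the $N$-th fibre power of $A$ over $S$.
\\

The action of $F$ on $V$ splits $V_F := V \otimes_\BQ F$ into two
eigenspaces $V_+$ and $V_-$. The representation $V_+$ and the character
$\lambda$ identify $G_F$ with $\GL_3 \times \Gm$, and
$V_- \cong V_+^\vee \otimes \lambda$. Fix a dominant weight
\[
\ua : \bigl( \operatorname{diag}(t_1,t_2,t_3), t \bigr) \longmapsto
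t_1^a \, t_2^b \, t_3^\gamma \, t^d \; , \qquad a \ge b \ge \gamma \; ,
\]
and let $V_\ua$ be the irreducible representation of $G_F$ of highest
weight $\ua$. Put
\[
k_1 := a - \gamma \; , \qquad k_2 := b - \gamma \; , \qquad
r := -(a+b+\gamma+2d) \; .
\]
In the notation of \cite{W7}, $\ua = \alpha(k_1,k_2,a+b,r)$. The weight is
\emph{regular} if $k_1 > k_2 > 0$. We allow $r$ to have either sign. The
motive attached to $\ua$ is defined by means of two functors.

\begin{Thm}[{\cite[Thm.~6.1, Thm.~8.6]{An1}}] \label{Lift}
The canonical construction $\mu$, from representations of $G_F$ to
variations of Hodge structure on $S(\BC)$, lifts to an $F$-linear tensor
functor $\widetilde{\mu}$ with values in the category of relative Chow
motives over $S$ of \cite{DM}, with coefficients in $F$. It sends
$\lambda^{-1}$ to the Lefschetz motive, and $V_F^\vee$ to $h^1(A/S)$,
compatibly with the actions of $\Fo_F$. Up to sign, it respects
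permutations of the factors of $(V_F^\vee)^{\otimes N}$.
\end{Thm}

\begin{Thm}[{\cite[Thm.~2.2, Rem.~2.14]{W6}}] \label{Funct}
There is a contravariant $F$-linear functor $(\dMgm,\Mgm,\Mcgm)$ from that
category to exact triangles in $DM_{gm}(F)_F$. It sends $h(X/S)$ to
$(\ast)$, and twists by the Lefschetz motive to twists by $\BL$. If $X$ is
of pure dimension $d_X$, and $\varphi$ is a finite \'etale
$S$-endomorphism of $X$, then $\varphi^* \in \End(h(X/S))$ acts on
$\Mgm(X)$ through the graph of $\varphi$, and on
$\Mcgm(X) \cong \Mgm(X)^\vee \otimes \BL^{d_X}$ through the dual of the
transposed graph.
\end{Thm}

Put $\aV := \widetilde{\mu}(V_\ua)$. The following contains
\cite[Thm.~3.8]{W7}.

\begin{Thm} \label{Main}
(a)~For every $N \ge 0$, the motive $\dMgm(A^N)$ belongs to
$DM^E_{gm}(F)_\BQ$, and hence to $DM^{Ab}_{gm}(F)_\BQ$. \\[0.1cm]
(b)~The motive $\dMgm(\aV)$ is without weights $s,\ldots,t$ if and only if
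the interval $[s,t]$ contains none of the integers
\[
k_1 \, , \quad k_2 \, , \quad k_1-k_2 \, , \quad
-(k_1-k_2+1) \, , \quad -(k_2+1) \, , \quad -(k_1+1) \; .
\]
(c)~Let $\kappa := \min(k_1-k_2,k_2)$. Then $\dMgm(\aV)$ is without
weights $-\kappa,\ldots,\kappa-1$, while the weights $-(\kappa+1)$ and
$\kappa$ occur in it. It is without weights $-1$ and $0$ precisely when
$\ua$ is regular.
\end{Thm}

\section{Proof of the main result}
\label{S4}

The variety $A^N$ is a mixed Shimura variety of neat level, for the
unipotent extension of $(G,\mathcal{H})$ by $V^N$
\cite[2.17, 3.22, 11.16, 11.18]{P}. Let $T := \Res_{F/\BQ} \Gm$, and let
$h$ be the isomorphism from the Deligne torus to $T_{\mathbb{R}}$ given by
$F \subset \BC$. Here is what we need from the theory of toroidal
compactifications.

\begin{Thm}[Pink] \label{Strata}
$A^N$ has a smooth projective compactification $\overline{X}$ over $F$,
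whose boundary has a finite stratification with the following property.
Each stratum $Y$ is a torsor under a split torus over a smooth projective
$F$-scheme $B$. The connected components of $B_{\bar F}$ are Abelian
varieties, and the Hodge structure on their first rational homology is
induced via $h$ by a rational representation of $T$.
\end{Thm}

For the existence of a smooth projective toroidal compactification over
$F$, see \cite[9.21, 9.27, 9.28, 12.4]{P}. Its boundary strata are mixed
Shimura varieties for quotients $(P',\mathfrak{X}')$ of proper rational
boundary components by unipotent subgroups \cite[12.4~(c)]{P},
\cite[Sect.~1]{W1}. (Condition $(+)$ of \cite{W1} holds, the center of $G$
being isogenous to the product of $\Gm$ and a compact torus.) The pure
data underlying $(P',\mathfrak{X}')$ are those of a cusp of $S$, namely
$(T,\{h\})$ \cite[Def.~3.7, Lemma~3.8, Prop.~3.12]{An2}. The two
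fibrations of a mixed Shimura variety are described in
\cite[3.12--3.22, 11.10]{P}; the representation of $T$ in question is
$\Gr^W_{-1} \Lie P'$.

\begin{proof}[Proof of Theorem~\ref{Main}~(a)]
Write $\CD := DM^E_{gm}(F)_\BQ$. Let $Y \to B$ be a boundary stratum, and
$B_0$ a component of $B_{\bar F}$. Since $h$ is an isomorphism, a rational
representation of $T$ of Hodge type $\{(-1,0),(0,-1)\}$ involves only the
characters $z$ and $\bar z$. It is therefore a sum of copies of the
standard representation $F$, whose Hodge structure is $H_1(E(\BC),\BQ)$.
So there is an isogeny $E^n \to B_0$ over $\BC$, and hence over $\bar F$.
It makes $\Mgm(B_0)$ a direct factor of $\Mgm(E^n)$. Thus,
$\Mgm(B) \in \CD$.

For a $\Gm$-torsor $Y' \to Y''$ over a smooth scheme, the Gysin triangle
\cite[Prop.~3.5.4]{V} for the zero section of the associated line bundle
reads
\[
\Mgm(Y') \longto \Mgm(Y'') \longto \Mgm(Y'') \otimes \BL
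\longto \Mgm(Y')[1] \; .
\]
By induction on the rank of the torus, $\Mgm(Y) \in \CD$. By duality
\cite[Thm.~4.3.7]{V}, also $\Mcgm(Y) \in \CD$.

Now choose open sub-schemes
$A^N = U_0 \subset U_1 \subset \ldots \subset U_m = \overline{X}$ such
that each $Y_i := U_i - U_{i-1}$ is a stratum, say of codimension $c_i$.
The morphism $\iota$ in $(\ast)$ is the composition
\[
\Mgm(U_0) \to \ldots \to \Mgm(U_m) = \Mcgm(U_m) \to \ldots \to
\Mcgm(U_0) \; .
\]
By the Gysin and localization triangles
\cite[Prop.~3.5.4, Prop.~4.1.5]{V}, the cones of these arrows are the
motives $\Mgm(Y_i) \otimes \BL^{c_i}$ and $\Mcgm(Y_i)[1]$. They lie in
$\CD$. Hence so does the cone $\dMgm(A^N)[1]$ of $\iota$.
\end{proof}

In order to compute $\Phi^w(\dMgm(\aV))$, we cut out $\aV$ by isogenies,
in the manner of Weyl's construction and of Lieberman's trick.

\begin{Lem} \label{Isog}
For suitable integers $m$ and $N$, the relative motive
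$\widetilde{\mu}(V_\ua \otimes \lambda^m)$ is the image of an idempotent
$e$ of $h(A^N/S)$ which is an $F$-linear combination of endomorphisms
$\varphi^*$, for isogenies $\varphi$ of $A^N$.
\end{Lem}

\begin{proof}
Choose $l \ge \max(0,-\gamma)$, and let $\mathbf{S}_\nu$ be the Schur
functor of the partition $\nu := (a+l,b+l,\gamma+l)$. The representation
\[
\mathbf{S}_\nu(V_-^\vee) \otimes (\det V_+^\vee)^{\otimes l}
\]
is irreducible, of highest weight $(a,b,\gamma,-|\nu|)$. So it is of the
form $V_\ua \otimes \lambda^m$. It is cut out of $(V_F^\vee)^{\otimes N}$,
where $N := |\nu|+3l$, by idempotents of $\Fo_F \otimes_\BZ F$ acting on
the factors, and by Young symmetrizers. Furthermore, the projector onto
$h^1(A/S)$ is a polynomial in $[2]^*$, since $[2]^*$ acts on $h^i(A/S)$ as
$2^i$ \cite[Thm.~3.1]{DM}. By Theorem~\ref{Lift}, we obtain $e$ as a
linear combination of products of permutations of the factors of $A^N$ and
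of multiplications of the factors by non-zero elements of $\Fo_F$.
\end{proof}

Let $j$ be the immersion of $S(\BC)$ into its Baily--Borel
compactification. The set of cusps is finite, and it is not empty, since
$V$ is isotropic \cite[Lemma~3.1]{An2}. Write
\[
\partial H^q := \bigoplus_{x \text{ cusp}} \bigl( R^q j_* \mu(V_\ua) \bigr)_x
\; .
\]
There is a long exact sequence of mixed Hodge structures \cite{Sa}
\begin{equation} \label{les}
\ldots \longto H^q_c \bigl( S(\BC),\mu(V_\ua) \bigr) \longto
H^q \bigl( S(\BC),\mu(V_\ua) \bigr) \longto \partial H^q \longto \ldots
\end{equation}
The next statement is a weak form of \cite[Prop.~2.3, Prop.~4.3]{W7}. Its
proof follows the one given there and in \cite[Prop.~2.5]{W5}, except that
Lemma~\ref{Isog} spares us a moving lemma.

\begin{Prop} \label{Real}
For all $n$, the same weights occur in $H^n(\dMgm(\aV))$ and in
$\partial H^{n-r}$.
\end{Prop}

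\begin{proof}
Tensoring $V_\ua$ with $\lambda^{-1}$ increases $r$ by $2$, twists
$\partial H^q$ by $(-1)$, and tensors $\dMgm(\aV)$ with $\BL$. This does
not affect the claim. So we may assume that $m = 0$ in Lemma~\ref{Isog}.
Write $\pi: X = A^N \to S$. The $e$-part of $(\ast)$ gives a long exact
sequence
\[
\ldots \longto H^n(\Mcgm(X))^e \longto H^n(\Mgm(X))^e \longto
H^n(\dMgm(\aV)) \longto \ldots
\]
As $\Gr^W$ is exact, it suffices to identify, for all $n$, its first arrow
with the first arrow of \eqref{les} for $q = n-r$.

The realization is a tensor functor. Therefore, duality identifies
$H^n(\Mcgm(X))$ with
\[
H^{2d_X-n}(X(\BC),F)^\vee(-d_X) = H^n_c(X(\BC),F) \; .
\]
The morphism $\iota$ is the composition of
$\Mgm(X) \to \Mgm(\overline{X})$ and of its transpose
$\Mgm(\overline{X}) \to \Mcgm(X)$. So it realizes to the natural map
$H^n_c(X(\BC),F) \to H^n(X(\BC),F)$. By Theorem~\ref{Funct}, an isogeny
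$\varphi$ acts on the target by pull-back. It acts on the source by the
Poincar\'e adjoint of the trace $\varphi_*$, which is again pull-back.

The Leray spectral sequences of $\pi$, with and without supports, are
spectral sequences of mixed Hodge structures \cite{Sa}. They are
compatible with each other, and with pull-back by isogenies, hence with
$e$. By Theorem~\ref{Lift}, the image of $e$ on $R^i\pi_*F$ is
$\mu(V_\ua)$ for $i=r$, and zero otherwise. So the $e$-parts of the two
spectral sequences have a single row, and this gives the required
identification.
\end{proof}

\begin{Thm}[{Ancona \cite[Thm.~1.5]{An2}}] \label{Hodge}
At each cusp, $R^q j_* \mu(V_\ua)$ vanishes unless $0 \le q \le 3$. In
these degrees, its weights are exactly the following.
\[
\begin{array}{c|l}
q & \text{weights} \\ \hline
0 & r - k_1 \\
1 & (r+1) - k_2 \; , \quad (r+1) - (k_1-k_2) \\
2 & (r+2) + (k_2+1) \; , \quad (r+2) + (k_1-k_2+1) \\
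3 & (r+3) + (k_1+1)
\end{array}
\]
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Main}~(b), (c)]
By Lemma~\ref{Isog}, the motive $M := \dMgm(\aV)$ is a direct factor of
the tensor product of $\dMgm(A^N)$ and a power of $\BL$. By part (a) and
Proposition~\ref{Towers}, it lies in $DM^E_{gm}(F)_F$. So
Theorem~\ref{Crit} applies to $M$, thanks to Proposition~\ref{CM}.

By Proposition~\ref{Real}, we have $\Phi^w(M) \ne 0$ if and only if weight
$(r+q)-w$ occurs in $\partial H^q$ for some $q$. By Theorem~\ref{Hodge},
this happens exactly for the integers $w$ listed in (b). Thus, (b) follows
from Theorem~\ref{Crit}~(b).

The smallest non-negative member of the list is $\kappa$, and its largest
negative member is $-(\kappa+1)$. Since $\ua$ is regular if and only if
$\kappa \ge 1$, we get (c).
\end{proof}

\section{Motives of Abelian type}
\label{S5}

For arbitrary motives of Abelian type, conditions (T) and (N) are no longer
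elementary, but they are known. We thus recover the other main result of
\cite{W7}.

\begin{Thm}[{\cite[Thm.~1.13]{W7}}]
Let $M \in DM^{Ab}_{gm}(k)_\Lambda$. Denote by $\Sigma$ the set of
integers $w$ such that weight $n-w$ occurs in $H^n(M)$ for some $n$, and
let $s \le t$. \\[0.1cm]
(a)~$M \in CHM^{Ab}(k)_\Lambda$ if and only if $\Sigma \subset \{0\}$.
\\[0.1cm]
(b)~$M$ is of weights $\le s$ if and only if
$\Sigma \subset (-\infty,s]$. \\[0.1cm]
(c)~$M$ is of weights $\ge t$ if and only if
$\Sigma \subset [t,\infty)$. \\[0.1cm]
(d)~$M$ is without weights $s,\ldots,t$ if and only if
$\Sigma \cap [s,t] = \emptyset$.
\end{Thm}

\begin{proof}
The conditions on $\Sigma$ are necessary by \eqref{dim}. The tower from
Theorem~\ref{Crit}~(a) shows that they are sufficient, once (T) and (N)
are verified. By Lemma~\ref{Descent}, we may do this over $\bar k$.

Motives of Abelian varieties are finite dimensional \cite{Kue}, so (N) is
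Kimura's nilpotence theorem \cite[Prop.~7.5]{Ki}. Passing to matrix
entries, (T) says that a homologically non-trivial cycle on an Abelian
variety is numerically non-trivial. For rational cycles over $\BC$, this
is \cite[Thm.~4]{Li}. It follows over $\bar k$ by specializing the
complementary cycle, and with coefficients in $\Lambda$ because a
non-degenerate pairing remains so after extension of scalars.
\end{proof}

The statement in \cite{W7} also allows finite products of fields as
coefficients, and the $\ell$-adic realization. The first case is treated
factor by factor. The second follows from the comparison isomorphism
between the two realizations, which respects weights \cite{Hu}.

\end{document}
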